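# The Escape Time of WalkSAT on Random k-SAT Formulas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study WalkSAT on a random $k$-SAT formula with $n$ variables and $c2^kn/k$ clauses, where $c>1$ is fixed and $k$ is large. Physicists predicted in 2003 that the search settles on a plateau and finds a solution only through a rare fluctuation, and they estimated its probability with a mean-field approximation. We prove that this approximation gives the correct exponent for large $k$. The running time is $\exp\{(\zeta_c(0)+o_k(1))n/k\}$, where $\zeta_c(0)=\max_{0\le\nu<1}\{c\nu-\mathrm{Li}_2(\nu)\}$. We also determine the time needed to reach each level below the plateau. The upper bounds hold from every initial assignment and require no restarts.

*Key words:* random $k$-SAT, WalkSAT, metastability, mean-field approximation, large deviations.

## 1 Introduction

WalkSAT [10, 11] is a basic local search algorithm for satisfiability. It repeatedly picks a violated clause at random and flips a random variable of that clause. On sufficiently dense random formulas, simulations show that the number of violated clauses drops to a plateau and stays there for an exponentially long time. Semerjian and Monasson [12] and Barthel, Hartmann and Weigt [4] estimated the exponent by treating this number as a Markov chain. Justifying such a computation is difficult, because the walk reads the entire formula long before it escapes. Its position then depends on the formula in an intricate way.

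Avrachenkov and Goldsztajn [2] met a similar dependence in the Glauber dynamics on a stochastic block model. They bounded the error of a mean-field approximation with a failure probability small enough for a union bound over all spin configurations. After that, it no longer matters how the configuration depends on the graph. We apply this idea to WalkSAT and obtain the exponent of its running time.

### 1.1 Overview of main results

Let the clause density be $c2^k/k$ with $c>1$. The mean-field plateau is at $(c-1)n/k$ violated clauses. For $0\le u<c-1$, let $\tau_u$ be the first time at which at most $un/k$ clauses are violated, and define
$$\zeta_c(u):=\max_{0\le\nu<1}\left\{c\nu-\mathrm{Li}_2(\nu)+u\log(1-\nu)\right\},\qquad \mathrm{Li}_2(\nu):=\sum_{j\ge1}\frac{\nu^j}{j^2}. \tag{1}$$

1. *Lower bound on the escape time.* From a random start, Theorem 1 bounds the probability of each value of $\tau_u$ by $\exp\{-(\zeta_c(u)-o_k(1))n/k\}$.

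2. *Matching upper bound.* From every assignment, Theorem 2 shows that $\tau_u\le n$ with probability at least $\exp\{-(\zeta_c(u)+o_k(1))n/k\}$. Thus no assignment traps the walk for longer than the plateau does, on this exponential scale.

3. *Running time.* Together these give $\tau_u=\exp\{(\zeta_c(u)+o_k(1))n/k\}$. To our knowledge, they are the first matching bounds on the exponent of WalkSAT on random formulas.

The uniform estimate in [2] concerns a single step of the dynamics. Its analogue is false here, since some assignments have very atypical surroundings. We apply the union bound to the law of a long stretch of the trajectory instead. Several runs from one assignment soon read almost disjoint parts of the formula. Their failure probabilities therefore multiply, and the product is much smaller than $2^{-n}$.

### 1.2 Related work

#### 1.2.1 WalkSAT on random formulas

WalkSAT takes linear time on random 2-SAT below the satisfiability threshold [5], and on random 3-SAT below density $1.63$ [1]. For large $k$, Coja-Oghlan and Frieze [7] proved linear time when $c\le1/25$. Coja-Oghlan, Haqshenas and Hetterich [8] proved a lower bound of $\exp(n/k^2)$ when $c$ exceeds a constant multiple of $\log^2k$. Schöning's worst-case upper bound for the algorithm with restarts is $(2-2/k)^{n+o(n)}$ [11]. These results do not identify the exponent at any density. The slowdown studied here is a feature of WalkSAT, since another algorithm succeeds in polynomial time for $c\le(1-o_k(1))\log k$ [6].

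#### 1.2.2 Origins of the methods

The chain in Section 4.1 is the large-$k$ form of the approximation in [4, 12]. Deferred decisions, and private variables obtained from Hall's theorem, are used in [7]. Proposition 2(a) is a version of a quasirandomness property in [8]. Section 6 uses the usual exponential tilting of large deviation theory, through a selection rule that resembles probSAT [3]. Its price rule is inspired by label-based allocation algorithms such as [9].

### 1.3 Standard notation

We write $P_\sigma$ for probabilities given the formula, when the search starts at $\sigma$, and $P_{\rm unif}$ when the start is uniform. The symbol $\mathbb P$ also averages over the formula. "With high probability" refers to $n\to\infty$ with $k$ fixed.

Constants are chosen first, then $k$ is taken large, and then $n$. We write $o_k(1)$ for a deterministic quantity that vanishes when $n\to\infty$ and then $k\to\infty$. Ville's inequality states that a nonnegative supermartingale started at $1$ ever exceeds $e^y$ with probability at most $e^{-y}$.

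### 1.4 Organization of the paper

Section 2 defines the model and Section 3 states the theorems. Section 4 sets up the mean-field approximation and the estimates that control its error. The theorems are proved in Sections 5 and 6, and the estimates in Section 7. Section 8 lists open problems. The appendices contain a table of notation and some routine proofs.

## 2 Problem formulation

### 2.1 Random formulas

Fix $c>1$ and let $N:=n/k$. Let $\mathcal C$ be the set of the $2^k\binom nk$ clauses on $k$ distinct variables. The formula $\Phi$ consists of $m:=\lceil c2^kN\rceil$ independent uniform elements of $\mathcal C$. Repeated elements count as different clauses.

We write $V(a)$ for the variables of a clause $a$, and $V(J)$ for those of a set $J$ of clauses. The number of clauses of $\Phi$ violated by an assignment $\sigma$ is $U(\sigma)$. A clause is *critical* with *support* $x$ if its only true literal is on $x$.

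### 2.2 The search algorithm

> **Algorithm 1 (WalkSAT).** Start at $\sigma_0$. While $U(\sigma_t)>0$, pick a violated clause uniformly, and obtain $\sigma_{t+1}$ by flipping a uniformly chosen variable of that clause.

We define $\tau_u:=\inf\{t\ge0:U(\sigma_t)\le uN\}$, so that $\tau_0$ is the running time.

## 3 Main results

**Theorem 1.** *Fix $c>1$, $u\in[0,c-1)$ and $\varepsilon>0$. If $k$ is large enough, then with high probability $\Phi$ satisfies*
$$P_\sigma(\tau_u=t)\le e^{-(\zeta_c(u)-\varepsilon)N}\quad\text{for all assignments }\sigma\text{ and all }t\ge n.$$
*The same bound holds for $P_{\rm unif}(\tau_u=t)$ for all $t\ge0$.*

**Theorem 2.** *Under the same assumptions, with high probability $\Phi$ satisfies*
$$P_\sigma(\tau_u\le n)\ge e^{-(\zeta_c(u)+\varepsilon)N}\quad\text{for all assignments }\sigma.$$

By Theorem 2 and the Markov property, the mean of $\tau_u$ is at most $ne^{(\zeta_c(u)+\varepsilon)N}$ from every start. Combining this with Theorem 1 summed over $t$, a search from a uniform assignment satisfies
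$$\left|\frac kn\log\tau_u-\zeta_c(u)\right|\le2\varepsilon\quad\text{with high probability.}$$

**Remark 1.** Restarting from a uniform assignment every $\omega$ steps cannot lower the exponent, by Theorem 1. If $\omega\ge n$, it cannot raise it either, by Theorem 2.

**Remark 2.** We have $\zeta_c(0)\sim(c-1)^2$ as $c\downarrow1$, and $\zeta_c(0)=c-\pi^2/6+o(1)$ as $c\to\infty$. A uniform guess is satisfying with mean probability about $e^{-cN}$. So WalkSAT improves on this figure by a factor of at most about $e^{\pi^2N/6}$.

## 4 Mean-field approximation

### 4.1 A one-dimensional chain

Suppose that $zN$ clauses are violated. In the mean-field approximation, a flip changes their number by $\Delta=B-1-M$. Here $B$ and $M$ are independent Poisson variables with means $c$ and $z$. They count the clauses broken by the flip and those repaired in addition to the picked one. Let
$$H(z,\theta):=\log\mathbb E e^{-\theta\Delta}=c(e^{-\theta}-1)+\theta+z(e^\theta-1),$$
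and let $\theta_*(z)\ge0$ be the largest root of $H(z,\cdot)$. The lemmas of this section are proved in Appendix B.

**Lemma 1.** *The function $\theta_*$ is continuous and nonincreasing on $[0,\infty)$, and vanishes exactly on $[c-1,\infty)$. We have $H(z,\theta)>0$ for $\theta>\theta_*(z)$, and $\zeta_c(u)=\int_u^{c-1}\theta_*(z)\,dz$.*

### 4.2 Revealing the formula

In the *Poisson model*, each element of $\mathcal C$ occurs an independent Poisson number of times, with mean $cN/\binom nk$. Let $\mu(\mathcal A)$ be the mean number of clauses in $\mathcal A\subset\mathcal C$. This model has exactly $m$ clauses with probability at least $1/n$. Upper bounds on probabilities therefore transfer to the original model at the cost of a factor $n$.

Let $\mathcal V(\sigma)\subset\mathcal C$ consist of the elements violated by $\sigma$, and $\mathcal B(\sigma,x)$ of those critical with support $x$. Then
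$$\mu(\mathcal V(\sigma))=cN\quad\text{and}\quad\mu(\mathcal B(\sigma,x))=c.$$
To *probe* $x$ is to reveal the clauses in $\mathcal B(\sigma,x)$, where $\sigma$ is the current assignment. WalkSAT can be executed by revealing $\mathcal V(\sigma_0)$ and probing each variable just before flipping it. All our procedures read the formula only through initial revelations and probes, so the unrevealed part remains Poisson.

Fix $\mathcal A\subset\mathcal C$, and select some of the revelations, each before its outcome is known. Let $Q$ and $\bar Q$ be the number of clauses and the $\mu$-measure that they newly reveal in $\mathcal A$. Then
$$\exp\{\lambda Q-(e^\lambda-1)\bar Q\}\ \text{ is a martingale for every }\lambda. \tag{2}$$
With $\lambda=1$, Ville's inequality gives
$$\mathbb P\left(Q\le2\bar Q+y\text{ at all times}\right)\ge1-e^{-y}. \tag{3}$$

A *window* is a stretch of a procedure. Let $\sigma'$ be its first assignment and $\mathcal R\supset\mathcal V(\sigma')$ the region revealed before it. The clauses in $\mathcal R$ are *old* and the others are *new*. Given the past, the new clauses form a Poisson process on $\mathcal C\setminus\mathcal R$.

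Under the *ideal law* $\hat{\mathbb P}$, the old clauses are unchanged, but the new ones form a Poisson process on all of $\mathcal C\setminus\mathcal V(\sigma')$. The *overlap* of the window is $\mu((\mathcal S\cap\mathcal R)\setminus\mathcal V(\sigma'))$, where $\mathcal S$ is the region that it probes.

**Lemma 2.** *If $E$ is determined by the history of the window, then $\mathbb P(E,\ \mathrm{overlap}\le y\mid\mathrm{past})\le e^y\hat{\mathbb P}(E)$.*

During a window we maintain a growing set $X$ of *exposed* variables, which includes every variable probed in the window. The *record* consists of the old clauses, the choices made, and the new clauses that have been picked. Of any other revealed new clause, it contains only the literals on $X$. The remaining literals of such a clause are false, so the record determines which clauses are violated. All decisions will depend only on the record and independent randomness.

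**Lemma 3.** *Under the ideal law, and given the record, the following hold.*

*(a) The sets of unexposed variables of the revealed but never picked new clauses are independent. Each is uniform among the subsets of $X^c$ of its size.*

*(b) For distinct unexposed variables $x$, the new clauses in $\mathcal B(\sigma,x)$ form independent Poisson processes with intensity $\mu$, independent of the sets in (a).*

*The same is true in the Poisson model for a window that starts with nothing revealed, all clauses being new.*

### 4.3 Estimates valid for every assignment

Set
$$T:=\lceil nk^{-1/3}\rceil,\qquad L:=k^2,\qquad\xi:=100/\log_2k,\qquad\gamma:=k^{-1/10}.$$
A formula is *expanding* if it has at most $2^kn$ clauses and $|V(J)|\ge(1-\xi)k|J|$ for every set $J$ of at most $\gamma N$ clauses. For a set $D$ of variables, let $e(J,D):=\sum_{a\in J}|V(a)\cap D|$.

**Proposition 1.** *With high probability $\Phi$ is expanding. An expanding formula has the following properties.*

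*(a) If $|J|\le\gamma N$, there are disjoint sets $\Pi_a\subset V(a)$, for $a\in J$, with $|\Pi_a|\ge(1-2\xi)k$.*

*(b) If $|D|\le nk^{-1/4}$, then $e(J,D)\le2\xi k|J|+|D|$ for every $J$.*

A *run* consists of at most $2T$ WalkSAT steps. If there are at least $T$ of these, they may be followed by further steps that involve at most $T/10$ probes in total. We perform $L$ runs in succession, all on the same formula and from the same assignment $\sigma$.

Let $D_j$ be the set of variables probed in run $j$, so that $|D_j|\le3T$, and let $D_0:=\emptyset$. A flip is *stale for $D$* if its variable lies in $D$ or was flipped earlier in the same run. Run $i$ is *dispersed* if, for each $0\le j<i$, at most $T/10$ of its WalkSAT flips are stale for $D_j$.

**Proposition 2.** *Let $\Phi$ be expanding.*

*(a) Fix $u>0$. If $U(\sigma)>uN$ and $|D|\le2T$, then a WalkSAT step from $\sigma$ flips a variable of $D$ with probability $o_k(1)$.*

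*(b) For every $\sigma$, and given the earlier runs, run $i$ is dispersed with $P_\sigma$-probability at least $1-2Le^{-T}$.*

Let $\mathcal R_{<i}$ be the region revealed before run $i$. Let $\mathcal N_i$ consist of the elements of $\mathcal C$ that are violated or critical at some time $t\ge T$ of run $i$.

**Proposition 3.** *Fix $\sigma$ and consider the Poisson model.*

*(a) If run $i$ is dispersed, then $\mu(\mathcal N_i\cap\mathcal R_{<i})=o_k(1)N$.*

*(b) With probability at least $1-8^{-n}$, the set $\mathcal N_i\cap\mathcal R_{<i}$ contains at most $T$ clauses of $\Phi$ for every dispersed run $i$.*

## 5 Proof of Theorem 1

Since $\zeta_c$ is continuous and $\tau_0\ge\tau_u$, we may assume that $u>0$. Write $\zeta:=\zeta_c(u)$. We first bound the probability of a fluctuation in one window, and then make the bound uniform over the starting point.

**Lemma 4.** *There is a constant $K$ such that the following holds for all small $\eta>0$. Consider a window of $w$ WalkSAT steps in either of two settings:*

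- *$w=\lceil KN\rceil$, under the ideal law;*
- *$w\le\lceil KN\rceil$, in the Poisson model with nothing revealed.*

*The probability that all $w$ steps are made, at most $\eta N$ of them repeat a variable of the window, and the final assignment violates at most $uN$ clauses, is at most $e^{-(\zeta-\varepsilon/8)N}$.*

*Proof.* Let $x_1,\dots,x_w$ be the flipped variables, and expose each when it is probed. On the event in question, at most $2\eta N$ steps flip a variable that occurs more than once in this list.

Fix a candidate $I\subset\{1,\dots,w\}$ for this set of steps, with $|I|\le2\eta N$. Kill the process at step $t$ if $x_t=x_s$ for some $s<t$ with $\{s,t\}\not\subset I$. Kill it also if it cannot make step $t$.

At each step $t\notin I$, we start tracking the new clauses broken by the flip that contain no $x_s$ with $s\in I$ and $s<t$. A clause stops being tracked when it is satisfied. In the second setting, we also track the initially violated clauses. Let $W_t$ be the number of tracked clauses after step $t$.

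Condition on the record, the picked clause and $x_t$, and suppose that the process is not killed. If $x_t$ is exposed, then no tracked clause contains it. Otherwise, by Lemma 3, the tracked clauses other than the picked one survive independently, each with probability at least $q:=1-k/(n-w)$. If $t\notin I$, the number of added clauses is an independent Poisson variable with mean at least $c(1-k|I|/n)\ge c(1-2\eta)$.

Let $\nu$ attain the maximum in (1) and put $f_t:=1-\nu q^{w-t}$. Since $1-q(1-f_t)=f_{t-1}$, the conditional expectation of $f_t^{W_t}\mathbf 1_{\rm alive}$ is at most
$$f_{t-1}^{W_{t-1}-1}\exp\left\{-c(1-2\eta)(1-f_t)\mathbf 1_{t\notin I}\right\}.$$
As $q\le e^{-1/N}$, we have
$$-\sum_{j\ge1}\log(1-\nu q^j)\le-N\int_0^\infty\log(1-\nu e^{-r})\,dr=N\,\mathrm{Li}_2(\nu).$$
Also, $\sum_{j<w}q^j\ge(1-\eta)(1-q^w)N$ for large $k$. Iterating the one-step bound gives
$$\mathbb E\left[(1-\nu)^{W_w};\ \text{alive}\right]\le\mathbb E\big[f_0^{W_0}\big]\exp\left\{N\left[\mathrm{Li}_2(\nu)-c\nu(1-q^w)+5c\eta\right]\right\}.$$

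In the first setting, $W_0=0$ and $q^w\le e^{-K}$. In the second, $\mathbb E[f_0^{W_0}]=e^{-c\nu q^wN}$. In both cases, Markov's inequality bounds the probability of being alive with $W_w\le uN$ by $\exp\{-N(\zeta-ce^{-K}-5c\eta)\}$.

There are at most $\exp\{2\eta N\log(e(K+1)/(2\eta))\}$ choices of $I$. The lemma follows by taking $K$ large and then $\eta$ small. ∎

Fix such $K$ and $\eta$ with $(c+1)\eta\le\varepsilon/8$, and let $w:=\lceil KN\rceil$. Call a run of $t\le2T$ WalkSAT steps *regular* if at most $\eta N$ of its last $\min\{t,w\}$ flips are stale for $\emptyset$. If $\Phi$ is expanding, Proposition 2(a) gives
$$P_\sigma(\tau_u=t,\ \text{not regular})\le2^w\,o_k(1)^{\eta N}\le e^{-\zeta N}. \tag{4}$$

### Times $t\ge2T$

Fix $\sigma$ and let $p:=P_\sigma(\tau_u=2T)$. Perform $L$ runs, each stopped at $\min\{\tau_u,2T\}$. Let $E_i$ be the event that run $i$ has $\tau_u=2T$ and is regular and dispersed. For an expanding formula, (4) and Proposition 2(b) imply
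$$P_\sigma(E_1\cap\dots\cap E_L)\ge\left(p-2e^{-\zeta N}\right)_+^L.$$

Now consider the Poisson model, and the window formed by the last $w$ steps of run $i$. If $x$ has not been flipped in this run, then every element of $\mathcal B(\sigma_t,x)$ was satisfied at all earlier times of the run. So only stale flips can probe the region revealed earlier in the same run. On $E_i$, Proposition 3(a) then bounds the overlap by $c\eta N+o_k(1)N\le\varepsilon N/8$.

By Lemmas 2 and 4, $E_i$ has probability at most $e^{-(\zeta-\varepsilon/4)N}$ given the earlier runs. In the original model we conclude that
$$\mathbb E\left[\left(p-2e^{-\zeta N}\right)_+^L;\ \Phi\text{ expanding}\right]\le ne^{-(\zeta-\varepsilon/4)NL}.$$
Since $NL=kn$, Markov's inequality yields
$$\mathbb P\left(\Phi\text{ expanding},\ p>3e^{-(\zeta-\varepsilon/2)N}\right)\le ne^{-\varepsilon kn/4}.$$
For large $k$, this vanishes even after summing over all $2^n$ assignments $\sigma$. The Markov property at time $t-2T$ proves the claimed bounds for all $t\ge2T$, and $2T\le n$.

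### Times $t<2T$

Consider one run from a uniform assignment. If $t>w$, apply Lemmas 2 and 4 to its last $w$ steps as above. If $t\le w$, use the second setting of Lemma 4. In both cases,
$$\mathbb P(\tau_u=t,\ \text{regular})\le ne^{-(\zeta-\varepsilon/4)N}.$$
Summing over $t<2T$, and applying Markov's inequality and (4), completes the proof. ∎

## 6 Proof of Theorem 2

We construct a biased version of WalkSAT that reaches the target level, and compare its law with that of WalkSAT. The bias has two purposes. It pushes the number of violated clauses down, and it avoids the clauses about which too much is already known.

Let $b:=200c$, $\bar\theta:=\theta_*(0)+1$ and $C_0:=\exp\{c(e^{\bar\theta}-1)\}$. Fix a small $\delta\in(0,1)$, and choose $K_1$ such that
$$\frac\delta{2c}\log\left(1+\frac{2cK_1}{b+2}\right)>2b+2. \tag{5}$$
Define
$$\theta(z):=\theta_*(z)+\frac\delta{2cK_1+2},\qquad\Theta(W):=\sum_{j=1}^W\theta(j/N),\qquad\kappa:=\frac13\min_{0\le z\le c}H(z,\theta(z)).$$
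Lemma 1 gives $\kappa>0$. Choose $K_2$ such that
$$\zeta_c(0)+2+2\log C_0-\kappa(K_2-3)<-1, \tag{6}$$
and let $w_j:=\lceil K_jN\rceil$. An integer $A$ will be chosen in Lemma 5.

### The steered runs

A run starts with WalkSAT steps, until the first time $t_0\in[T,2T]$ with $U(\sigma_{t_0})\le bN$. It is abandoned if there is no such time. Otherwise a window of *steered* steps begins, with a first phase of $w_1$ steps and a second phase of $w_2$ steps. The run stops and *succeeds* as soon as $U\le uN$.

At the start of the window, $X$ is the set of variables flipped so far in this run. Each variable receives *price* $1$ when it is exposed. A clause may be given, at most once, a *guard*, which is a variable on which it currently has a true literal. Appointing a guard exposes that variable and raises its price by $1$.

A new clause broken in a free step, as defined below, is *tracked* from that step until it is satisfied. Let $W$ be the number of tracked clauses.

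> **Algorithm 2 (one steered step).**
> 1. Each old critical clause without a guard receives its support as guard.
> 2. Pick a violated clause $a$ uniformly.
> 3. If $|V(a)\cap X|>k/2$, the step is *forced*. Take a cheapest variable of $V(a)\cap X$, pay its price, double that price, and probe and flip the variable.
> 4. Otherwise the step is *free*. In the first phase, probe and flip a uniform variable of $V(a)\setminus X$. In the second phase, draw distinct uniform candidates $x_1,\dots,x_A$ from $V(a)\setminus X$ and probe them all. Flip $x_j$ with probability $r_j\propto e^{-\Theta(W^{(j)})}$, where $W^{(j)}$ is the value of $W$ that this flip would produce.
> 5. Each unguarded clause repaired by the flip receives the flipped variable as guard. Each new clause revealed by an unflipped candidate receives that candidate as guard.

The window makes at most $w_1+Aw_2\le T/10$ probes, so this is a run in the sense of Section 4.3. Note that an exposed variable can be flipped only in a forced step.

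### The cost of steering

WalkSAT steps have cost zero. A forced step costs $\log k$, and a free step costs $\log(k/|V(a)\setminus X|)$, with $X$ taken just before the probes. A free step of the second phase that flips $x_j$ has the additional cost $\log(Ar_j)$. Let $\Gamma$ be the total cost and $\Gamma'$ the sum of the additional costs.

Fix a violated clause $a$ and $x\in V(a)$. Given the formula and the past, the expectation of $e^{-\text{cost}}$ on the event that a step picks $a$ and flips $x$ is at most $1/(kU)$. For the second phase, this holds because $r_j$ cancels and each candidate is uniform. Since $1/(kU)$ is the WalkSAT probability of the same move, summing over paths gives
$$P_\sigma(\text{run $i$ succeeds with }\Gamma\le y\mid\text{earlier runs})\le e^yP_\sigma(\tau_u\le n). \tag{7}$$
Similarly, $e^{-\Gamma'}$ is a martingale given the formula.

For a free step of the second phase, put
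$$G:=\frac1A\sum_{j=1}^Ae^{\Theta(W)-\Theta(W^{(j)})},\quad\text{so that}\quad\log(Ar_j)=\Theta(W)-\Theta(W^{(j)})-\log G.$$
Forced steps do not increase $W$. Index the steered steps by $s$, and write $W_s$, $U_s$ and $\Gamma'_s$ for the values after step $s$. Then
$$\Gamma'_s\le\Theta(W_{w_1})-\Theta(W_s)-\sum\log G\quad\text{for }s\ge w_1, \tag{8}$$
where the sum runs over the free steps of the second phase up to $s$.

Let $z:=\min\{W/N,c\}$. Such a step is *standard* if the picked clause is tracked, $|X|\le n/2$, and the other tracked clauses contain at least $(z-\kappa e^{-\bar\theta})n$ occurrences of unexposed variables.

**Lemma 5.** *The constant $A$ can be chosen so that the following holds under the ideal law, given the record and the picked clause. The expectation of $1/G$ is at most $C_0$ in every free step of the second phase, and at most $e^{-\kappa}$ in every standard step.*

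The proof is in Section 7. Let $S$ and $S'$ count the standard and nonstandard free steps of the second phase. By Lemma 5 and Ville's inequality, with $\hat{\mathbb P}$-probability at least $1-e^{-\delta N}$ we have
$$-\sum\log G\le\delta N-\kappa S+S'\log C_0\quad\text{at all times.} \tag{9}$$

### Typical and good runs

Call a clause *initial* as long as it has been violated continuously since $t_0$. Let $Y_s$ be the number of initial clauses after $s$ steered steps. A run is *typical* if:

(i) it is dispersed;

(ii) at most $0.4T$ of its WalkSAT steps after time $T$ flip a variable lying in fewer than $b/10$ violated clauses;

(iii) the sum of $Y_{s-1}/U_{s-1}$ over its steered steps is at most $(2b+2)N$;

(iv) $\Gamma'>-N$ at all times.

Given an expanding formula and the earlier runs, each condition fails with probability exponentially small in $n$. For (i) this is Proposition 2(b), and for (iv) it is Ville's inequality. The steps in (ii) start from $U>bN$, so each flips such a variable with probability at most $(nb/10)/(kU)\le1/10$. For (iii), at most $bN$ steps pick an initial clause, and $\exp\{\frac12\sum Y_{s-1}/U_{s-1}-\#\text{such picks}\}$ is a supermartingale.

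Let $F$ be the number of forced steps. A run is *good* if:

(v) it reveals at most $7cT$ clauses for the first time;

(vi) for each $s\le w_1$, its first $s$ steered steps reveal at most $N+2cs$ new clauses;

(vii) its forced steps reveal at most $\delta N/2+2cF$ new clauses;

(viii) either (9) holds or the overlap exceeds $\delta N/2$.

A run reveals a region of measure at most $3cT$. Hence (3) applies to (v)–(vii), and Lemma 2 applies to (viii). In the Poisson model they give
$$\mathbb P(\text{run $i$ is not good}\mid\text{earlier runs})\le4e^{-\delta N/2}. \tag{10}$$

**Lemma 6.** *Suppose that $\Phi$ is expanding and the event in Proposition 3(b) holds. Then every typical and good run succeeds with $\Gamma\le(\zeta_c(u)+C\delta)N$, where $C:=3+2\log C_0+2\bar\theta$.*

*Proof.* By (i), (v) and Proposition 3(b), at most $8cT$ clauses are violated at some time $t\ge T$ or receive a guard.

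*The run is not abandoned.* Suppose it is. By (i) and (ii), at least $T/2$ steps after time $T$ repair at least $b/10$ clauses each and flip a variable that is never flipped again. The repaired clauses are all distinct, and there are at least $bT/20=10cT$ of them. This is a contradiction. A success during the WalkSAT steps has cost zero, so we may assume that the window begins.

*Little is paid.* Let $g$ be $|X|$ plus the number of guarded clauses. Then $|X|\le g\le20cT$ throughout, and the sum of all current prices equals $g$ plus the total paid.

At a given time, let $Z$ be the set of variables flipped in forced steps, and assume that $|Z|\le\gamma N$. For $x\in Z$, let $p(x)$ be the last price paid for $x$, and $a(x)$ the clause picked on that occasion. That clause has been satisfied by $x$ ever since, so the clauses $a(x)$ are distinct.

Take disjoint sets $\Pi_{a(x)}$ from Proposition 1(a). At least $k/4$ variables of $\Pi_{a(x)}$ were exposed when $p(x)$ was paid, and their prices are at least $p(x)$. Successive payments for one variable at least double, so the total paid is at most $2\sum_Zp(x)$. Therefore
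$$\frac k4\sum_{x\in Z}p(x)\le g+2\sum_{x\in Z}p(x).$$
The total paid is thus at most $10g/k=O(k^{-1/3})N$. This also bounds $|Z|$ by less than $\gamma N-1$, so the assumption on $|Z|$ holds at all times by induction.

Call a clause *loose* if its guard is flipped after the appointment. The total paid bounds both $F$ and the number of loose clauses. It also bounds the number of repeated picks of a clause in the window, since each requires a forced step that undoes the flip made at the previous pick.

*The errors are small.* A free probe misses the region revealed by the WalkSAT steps of this run, because its variable has never been flipped in the run. By Proposition 3(a), the overlap is at most $cF+o_k(1)N\le\delta N/2$. So (viii) implies (9).

A free step costs at most $2|V(a)\cap X|/k\le1$ apart from its additional cost. By Proposition 1(b) and the bound on repeated picks,
$$\Gamma-\Gamma'\le F(1+\log k)+4\xi(w_1+w_2)+2|X|/k=o_k(1)N. \tag{11}$$
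Proposition 1(b) also shows that every free step of the second phase that picks a tracked clause is standard.

*Few violated clauses are untracked.* Consider a violated clause that is not initial, and the flip that last broke it. If the clause already had a guard, it is loose. If it had none, rules 1 and 5 show that it is new and was first revealed in that step. It is then tracked, or it is among the clauses counted in (vii).

Hence at most $\delta N/2+o_k(1)N$ clauses are ever violated while being neither initial nor tracked. Together with (vi), this gives $U_s\le(b+2)N+2cs$ for $s\le w_1$.

If the run succeeds in the first phase, then $\Gamma'=0$ and (11) finishes the proof. Otherwise $Y_{w_1}\le\delta N$, since a larger value would contradict (iii) by (5). Throughout the second phase we therefore have
$$S'\le2\delta N\quad\text{and}\quad U_s-W_s\le2\delta N. \tag{12}$$

*The second phase succeeds.* By (vi), $W_{w_1}\le(2cK_1+2)N$. Lemma 1 then gives $\Theta(W_{w_1})\le(\zeta_c(0)+\delta)N$. Combining (8), (9) and (12), we obtain
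$$\Gamma'_s\le\left(\zeta_c(0)+2\delta+2\delta\log C_0\right)N-\Theta(W_s)-\kappa S. \tag{13}$$
If all $w_2$ steps were made, then $S\ge(K_2-3)N$, and (6) and (13) would contradict (iv). So the run succeeds at some earlier step $s$.

Since $U_{s-1}>uN$, (12) gives $W_{s-1}\ge(u-2\delta)N$. Consequently
$$\Theta(W_{s-1})\ge N\int_0^u\theta_*(z)\,dz-2\delta\bar\theta N-\bar\theta.$$
Apply (13) at time $s-1$, and note that the last step adds at most $\log A$ to $\Gamma'$. Lemma 1 and (11) now give the claimed bound on $\Gamma$. ∎

### The union bound

Take $\delta\le\varepsilon/(2C)$. Call $\sigma$ *bad* if $P_\sigma(\tau_u\le n)<e^{-(\zeta_c(u)+\varepsilon)N}$. Let $E_\sigma$ be the event that all $L$ runs from $\sigma$ are typical and none succeeds with $\Gamma\le(\zeta_c(u)+\varepsilon/2)N$.

If $\Phi$ is expanding and $\sigma$ is bad, then (7) shows that $P_\sigma(E_\sigma)\ge1/2$. On the other hand, Lemma 6, Proposition 3(b) and (10) give
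$$\mathbb P(\Phi\text{ expanding},\ E_\sigma)\le8^{-n}+\left(4e^{-\delta N/2}\right)^L$$
in the Poisson model. In the original model, the probability that $\Phi$ is expanding and some assignment is bad is therefore at most
$$2^{n+1}n\left(8^{-n}+4^Le^{-\delta kn/2}\right).$$
For large $k$ this tends to zero, and Proposition 1 completes the proof. ∎

## 7 Approximation errors

*Proof of Proposition 2.* Let $J$ be the set of violated clauses. By Proposition 1(b), the probability in (a) is
$$\frac{e(J,D)}{k|J|}\le2\xi+\frac{2T}{un}=o_k(1).$$

For (b), fix $D$ with $|D|\le3T$. It suffices to show that more than $T/10$ of the first $2T$ flips are stale for $D$ with probability at most $2e^{-T}$. Choose an absolute constant $\beta>0$ with $4\beta^{1/100}\le e^{-1}$.

Let $R_1$ count the stale flips made when at most $\beta k$ variables of the picked clause would give a stale flip. Each step contributes with conditional probability at most $\beta$. Hence
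$$P_\sigma(R_1\ge T/100)\le4^T\beta^{T/100}\le e^{-T}.$$

Let $h:=\lfloor10T/(\beta k)\rfloor\le\gamma N$. For every set $J$ of at most $h$ clauses, fix sets $\Pi_a$ as in Proposition 1(a). Let $R_2(J)$ count the steps that pick some $a\in J$ and flip a variable outside $\Pi_a$. There are at most $(e2^kn/h)^h\le e^{kh}$ sets $J$. For large $k$,
$$P_\sigma\left(\max_JR_2(J)\ge T/100\right)\le e^{10T/\beta}\,4^T(2\xi)^{T/100}\le e^{-T}.$$

Suppose that neither event occurs. Let $D'$ consist of $D$ and all flipped variables, so that $|D'|\le5T$. Let $J$ be the set of clauses with more than $\beta k$ variables in $D'$. Proposition 1(b) gives $|J|\le h$. Every stale flip made by a clause outside $J$ is counted by $R_1$.

Consider a step that picks $a\in J$, flips $x\in\Pi_a$, and is not the last pick of $a$. Then $x$ is flipped again before $a$ is next picked. The next flip of $x$ is stale and is made by a different clause. As the sets $\Pi_a$ are disjoint, that flip is counted by $R_1$ or $R_2(J)$. This assignment of steps to later flips is injective.

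So the clauses of $J$ are picked at most $h+R_1+2R_2(J)$ times. The number of stale flips is at most $h+2R_1+2R_2(J)\le T/10$. ∎

*Proof of Proposition 3.* We may assume that run $i$ has at least $T$ steps. For a set $\Lambda$ of literals, let $\mathcal N(\Lambda)$ consist of the elements of $\mathcal C$ with at most one literal outside $\Lambda$. If $\Lambda$ is the set of literals that are false at some time $t\ge T$ of run $i$, then $\mathcal N_i\subset\mathcal N(\Lambda)$.

Fix $1\le j<i$. Let $\Lambda_j$ contain the literals that are false under $\sigma$, and both literals of each variable in $D_j$. Every element revealed by run $j$ has all its literals in $\Lambda_j$.

Suppose that run $i$ is dispersed. At least $0.7T$ variables outside $D_j$ are flipped exactly once in the run, and by time $T$. They contribute no literal to $\Lambda\cap\Lambda_j$. At most $0.2T$ variables of $D_j$ are flipped after time $T$, and only these can contribute two. Thus $|\Lambda\cap\Lambda_j|\le n-T/2$.

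With $\lambda:=k^{2/3}/4$, it follows that
$$\mu(\mathcal N(\Lambda)\cap\mathcal R_{<i})\le L\cdot2n\cdot c\,\frac{\binom{\lfloor n-T/2\rfloor}{k-1}}{\binom{n-1}{k-1}}\le2cLn\,e^{-k^{2/3}/3}\le ne^{-\lambda}. \tag{14}$$
This proves (a).

For (b), fix $i$ and a deterministic $\Lambda$, and apply (2) with $\mathcal A=\mathcal N(\Lambda)$ to the first $i-1$ runs. The probability that $\mathcal N(\Lambda)\cap\mathcal R_{<i}$ has measure at most $ne^{-\lambda}$ but contains more than $T$ clauses is at most $e^{n-\lambda T}$. Since $\lambda T\ge k^{1/3}n/4$, a union bound over the $4^nL$ choices of $\Lambda$ and $i$, together with (14), proves (b). ∎

*Proof of Lemma 5.* Condition also on the candidates. Let $B_j$ be the number of new clauses in $\mathcal B(\sigma,x_j)$, and $M_j$ the number of tracked clauses other than the picked one that contain $x_j$. By Lemma 3, the $B_j$ are independent Poisson variables with mean $c$, independent of the $M_j$. Since $W^{(j)}\le W+B_j$, Jensen's inequality gives
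$$\frac1G\le\frac1A\sum_{j=1}^Ae^{\bar\theta B_j}.$$
This proves the first claim. It also bounds the second moment of $1/G$ uniformly in $A$, $k$ and $n$.

In a standard step, $W^{(j)}=W+B_j-1-M_j$, and the $M_j$ have a common mean $v\ge z-\kappa e^{-\bar\theta}$. Omitting some tracked clauses from these counts can only decrease $G$, so we may assume that $v\le c+1$.

By Lemma 3(a), the tracked clauses contribute independently. Each contains a given candidate with probability $O(k/n)$. Given that it does, it contains a second given candidate with probability $O(k/n)$. So as $n\to\infty$, the vector $(M_j)$ is within total variation distance $o(1)$ of a vector of independent Poisson variables with mean $v$.

The function $\theta$ is uniformly continuous, and $\theta(W/N)=\theta(z)$. Using the second moment bound, we obtain
$$\hat{\mathbb E}\left[\frac1G\right]\le\mathbb E\left[\Big(\frac1A\sum_{j=1}^Ae^{-\theta(z)\Delta_j}\Big)^{-1}\right]+o(1),$$
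uniformly over standard steps. Here the $\Delta_j$ are independent mean-field increments at level $v$.

By Chebyshev's inequality and the same moment bound, the expectation on the right tends to $e^{-H(v,\theta(z))}$ as $A\to\infty$. The convergence is uniform over $v\le c+1$ and $z\le c$. Finally,
$$H(v,\theta(z))\ge H(z,\theta(z))-\kappa e^{-\bar\theta}\left(e^{\bar\theta}-1\right)\ge2\kappa,$$
so any sufficiently large $A$ works. ∎

## 8 Open problems

1. Our error term vanishes only as $k\to\infty$. For fixed $k$, and in particular for $k=3$, we do not know whether $n^{-1}\log\tau_0$ converges in the exponential phase.

2. We keep $c$ fixed, whereas formulas remain satisfiable up to $c\sim k\log2$. It would be interesting to know whether the gain $e^{\pi^2N/6}$ in Remark 2 persists over that whole range.

## Appendix A Table of notation

| Symbol | Meaning |
|---|---|
| $N$, $U(\sigma)$ | The scale $n/k$ and the number of violated clauses |
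| $\tau_u$, $\zeta_c(u)$ | Hitting time of level $uN$ and its exponent |
| $\mu$, $\hat{\mathbb P}$ | Poisson intensity and ideal law |
| $\mathcal V(\sigma)$, $\mathcal B(\sigma,x)$ | Violated elements of $\mathcal C$, and critical ones with support $x$ |
| $T$, $L$ | Time scale and number of the runs |
| $\xi$, $\gamma$ | Expansion parameters |
| $X$, $W$ | Exposed variables and number of tracked clauses |
| $\Theta$, $\Gamma$ | Potential used for steering and cost of a run |

## Appendix B Other intermediate results

*Proof of Lemma 1.* The function $H(z,\cdot)$ is strictly convex and tends to infinity. It vanishes at $0$ with slope $1+z-c$, and for $\theta>0$ it is increasing in $z$. This gives the stated properties of $\theta_*$.

Let $\varphi(\nu)$ be the expression maximized in (1), and substitute $\nu=1-e^{-\theta}$. Then $\nu\varphi'(\nu)=-H(u,\theta)$, so the unique maximizer corresponds to $\theta_*(u)$. The envelope theorem gives $\zeta_c'(u)=-\theta_*(u)$, and (1) vanishes at $u=c-1$. ∎

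*Proof of Lemma 2.* A complete history of the window determines $\mathcal S$. Its probability is the product of two factors: the probability of the random choices, and the probability that the new clauses in $\mathcal S$ are the observed ones.

The first factor is the same under both laws. A history that is possible under the true law has no new clause in $\mathcal S\cap\mathcal R$. Under the ideal law, its second factor is therefore multiplied by $e^{-\mathrm{overlap}}$. Summing over histories proves the lemma. ∎

*Proof of Lemma 3.* Label the clauses revealed by each probe in random order, and identify each unexposed variable with its false literal. Permutations of the unexposed variables preserve $\mathcal V(\sigma')$ and every probed set.

The histories compatible with a record are obtained by completing each revealed, never picked new clause with an arbitrary set of unexposed variables of the right size. All completions have the same Poisson weight and give the same probability to the recorded decisions. This proves (a).

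If $x$ is unexposed, every element of $\mathcal B(\sigma,x)$ has had a true literal on $x$ throughout the window. It lies neither in $\mathcal V(\sigma')$ nor in the set probed for another variable. This proves (b). The argument is unchanged when nothing is revealed at the start. ∎

*Proof of Proposition 1.* Fix $j\le\gamma N$ clauses and put $y:=kj/n\le\gamma$. Reveal their variables one at a time. Each repeats an earlier one with conditional probability at most $y$. So there are more than $\xi kj$ repetitions with probability at most $2^{kj}y^{\xi kj}$.

There are at most $(em/j)^j\le(8^k/y)^j$ choices of the clauses. Since $\xi k\ge2$, the failure probability is at most
$$\sum_{1\le j\le\gamma N}\left(16\,(kj/n)^{\xi/2}\right)^{kj}.$$
As $\gamma^{\xi/2}=1/32$, the $j$th term is at most $2^{-j}$, and it vanishes as $n\to\infty$ for fixed $j$. The sum tends to zero by dominated convergence.

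Part (a) follows from Hall's theorem, applied with $\lfloor(1-\xi)k\rfloor$ copies of each clause.

For (b), split $J$ into at most $1+2|J|/(\gamma N)$ sets $J'$ of size at most $\gamma N$. Each satisfies
$$e(J',D)\le|D|+k|J'|-|V(J')|\le|D|+\xi k|J'|.$$
Summing these bounds and using $|D|\le nk^{-1/4}\le\xi\gamma n/2$ gives the claim. ∎
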